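\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{mathrsfs}

\newcommand{\cO}{{\mathscr O}}
\newcommand{\cC}{{\mathscr C}}
\newcommand{\cF}{{\mathscr F}}
\newcommand{\cW}{{\mathscr W}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lra}{\longrightarrow}
\newcommand{\oW}{\overline W}
\def\Z{{\bf Z}}
\def\P{{\bf P}}
\def\C{{\bf C}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Cas}{Cas}
\DeclareMathOperator{\Gr}{Gr}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title[Cotangent bundles of Brill--Noether varieties]{Ampleness of cotangent
bundles of Brill--Noether varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section*{Introduction}

Ampleness of the cotangent bundle is one of the strongest forms of
hyperbolicity, and it is seldom easy to verify. Apart from compact ball
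quotients, the examples known in arbitrary dimension are mostly manufactured
by intersecting general hypersurfaces of large degree. This is so for the
constructions of Bogomolov and of Debarre (\cite{deb}), and for the complete
intersections of Brotbek--Darondeau (\cite{bd}), Xie (\cite{xie}), and
Coskun--Riedl (\cite{cr}). Much less is known about the varieties that come
from classical geometry, whose equations cannot be perturbed at will. Two
families of surfaces have been treated: the intersections of two general
translates of the theta divisor of a general abelian fourfold, by Debarre and
Izadi (\cite{di}), and the Fano surfaces of general cubic threefolds, by
Roulleau (\cite{rou}).

We show that special linear series on curves provide such examples in every
dimension. The base field is $\C$. Let $C$ be a general curve of genus $g$ and
let $W^r_d(C)\subset\Pic^d(C)$ be the variety of line bundles with at least
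$r+1$ sections. As a set, it is an intersection of translates of the theta
divisor, and its dimension is
\[
\rho=g-(r+1)(g-d+r).
\]
When it is smooth, the $1$-forms of the Jacobian define its \emph{cotangent
map}
\[
\psi:\P(\Omega_{W^r_d(C)})\lra\P(H^0(C,\omega_C)),
\]
and the cotangent bundle is ample exactly when $\psi$ is finite.

\begin{theorem}\label{thm1}
For each $r\ge1$, there is a constant $c(r)$ with the following property.
Assume $\rho\ge1$ and $g\ge c(r)\rho$, and let $C$ be a general curve of genus
$g$. Then $W^r_d(C)$ is smooth and the largest dimension of a fiber of $\psi$
is $\max(0,\rho-r-1)$. In particular, $W^r_d(C)$ has ample cotangent bundle if
and only if $\rho\le r+1$.
\end{theorem}

The inequality $\rho\le r+1$ is necessary in every genus, and $\rho\equiv g$
modulo $r+1$. So, for $r$ given and $g$ large, \emph{among the smooth varieties
$W^r_d(C)$ of positive dimension, the smallest one has ample cotangent bundle
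and no other does}. Except in the limiting case $\rho=r+1$, we prove more.

\begin{theorem}\label{thm2}
Under the same hypotheses, assume $\rho\le r$. Every flat K\"ahler metric on
$\Pic^d(C)$ induces on $W^r_d(C)$ a metric of negative holomorphic bisectional
curvature.
\end{theorem}

For complete intersections of large degree, metrics of this kind were
constructed by Mohsen (\cite{moh}). We have not tried to make $c(r)$ small, and
our method leaves open the range where $r$ and $g-d+r$ are of comparable size.

Both theorems are second order versions of the Petri theorem, and the
difficulty is that they concern \emph{all} line bundles in $W^r_d(C)$.
Following Castelnuovo and Griffiths--Harris (\cite{gh}), we specialize $C$ to a
rational nodal curve, but we take the nodes in special position, gluing $q_j$
to $q_j+1$. Linear series on all these curves at once then correspond to points
of a single Grassmannian, in which the counterexamples would fill a subvariety
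of small codimension. Schubert calculus forces this subvariety to reach a very
degenerate configuration, near which we can compute. The correspondence is a
difference analog of the calculus of Wronskians on cuspidal curves of Eisenbud
and Harris (\cite{eh}), and the Grassmannian plays the same role as in
Lazarsfeld's work on K3 surfaces (\cite{laz}). The determinantal identities of
Section~\ref{s2} are of a type familiar from the Bethe ansatz; see \cite{mv}.

\section{The cotangent map of $W^r_d(C)$}\label{s1}

Set $a=r+1\ge2$ and $b=g-d+r$, so that $\rho=g-ab$. We take $c(r)$ large
enough to ensure $\rho\le b$. The Brill--Noether number of $W^{r+1}_d$ is then
negative. For $C$ general, $W^r_d(C)$ is smooth and connected of dimension
$\rho$, and its tangent space at $L$ is the annihilator in $H^1(C,\cO_C)$ of the
image of the Petri map
\[
H^0(C,L)\otimes H^0(C,\omega_C\otimes L^{-1})\lra H^0(C,\omega_C)
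\]
(\cite{acgh}, Chapters IV and V). The fiber of $\psi$ over the point defined by
a nonzero $v\in H^1(C,\cO_C)$ is the scheme $Z_v$ of points where $v$ is
tangent to $W^r_d(C)$.

If $v$ is the evaluation of $1$-forms at a point $p$ of $C$, then $Z_v$
contains $p+W^r_{d-1}(C)$, whose dimension is $\rho-a$ when $\rho\ge a$. This
gives the lower bound in Theorem~\ref{thm1}.

To study the upper bound, we introduce the algebra
\[
\Lambda=\C[\eps_1,\eps_2]/(\eps_1^2,\eps_2^2).
\]
We say that two nonzero vectors $v_1,v_2\in H^1(C,\cO_C)$ form a \emph{null
pair} at $L$ if the $\Lambda$-point $L\otimes\exp(\eps_1v_1+\eps_2v_2)$ of
$\Pic^d(C)$ lies on the scheme $W^r_d(C)$. This means that $h$,
$\partial_{v_1}h$, $\partial_{v_2}h$, and $\partial_{v_1}\partial_{v_2}h$ vanish
at $L$ for all local equations $h$ of $W^r_d(C)$. Therefore,
\begin{itemize}
\item $(v_1,v_2)$ is a null pair at $L$ if and only if $L\in Z_{v_1}$ and $v_2$
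is in the Zariski tangent space to $Z_{v_1}$ at $L$;
\item the null pairs are the pairs of nonzero tangent vectors on which the
second fundamental form vanishes. By the Gauss equation, the holomorphic
bisectional curvature is negative on all other pairs.
\end{itemize}
The description of the Zariski tangent space, the definitions of $Z_v$ and of
null pairs, and the first of these remarks also apply to line bundles with
exactly $a$ sections on an irreducible nodal curve.

For any $\C$-algebra $A$, we write elements of $A\otimes\Lambda$ as
$u=u^{(0)}+\eps_1u^{(1)}+\eps_2u^{(2)}+\eps_1\eps_2u^{(12)}$. When $u$ is a
unit, we set
\[
\log(u/u^{(0)})=\eps_1\ell_1(u)+\eps_2\ell_2(u)+\eps_1\eps_2\ell_{12}(u).
\]

\section{The nodal curves $Y_q$}\label{s2}

Let $q=(q_1,\dots,q_g)\in\C^g$. We always assume that no difference $q_i-q_j$,
with $i\ne j$, is an integer of absolute value at most $a+1$. Let $Y_q$ be the
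curve obtained from $\P^1$ by gluing $q_j$ to $q_j+1$ for each $j$, and set
$Q(x)=\prod_j(x-q_j)$.

Let $V_n$ be the space of polynomials of degree $<n$. If $\alpha$ is a vector
with $a$ entries in $V_n$ and $h_1,\dots,h_a$ are distinct integers, the
polynomial $\det(\alpha(x+h_1),\dots,\alpha(x+h_a))$ has degree at most
$a(n-a)$, and it is nonzero if the entries are linearly independent. One sees
this by replacing the columns with divided differences, which shows that the
leading term is that of the Wronskian, up to a nonzero factor. In particular,
the \emph{Casoratian}
\[
\Cas\alpha=\det(\alpha(x),\alpha(x+1),\dots,\alpha(x+a-1))
\]
defines a morphism
\[
\kappa:\Gr(a,V_n)\lra\P^{a(n-a)}
\]
on the Grassmannian of $a$-dimensional subspaces. It is a linear projection of
the Pl\"ucker embedding, hence is finite and surjective.

\subsection{Torsion-free sheaves}
Let $\oW^r_d(Y_q)$ be the scheme of torsion-free sheaves of rank $1$ and degree
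$d$ on $Y_q$ with at least $a$ sections.

\begin{lemma}\label{lbn}
{\rm(a)} The sheaves in $\oW^r_d(Y_q)$ that fail to be locally free at exactly
$e$ nodes form a set of dimension at most $\rho-e$, which is empty for
$e>\rho$. All sheaves in $\oW^r_d(Y_q)$ have exactly $a$ sections.

{\rm(b)} Those that are not globally generated form a set of dimension at most
$\rho-a+1$, which is empty for $\rho<a$. An irreducible subset of dimension
$\rho-a+1$ has general member $L'(p)$, where $p$ is general in $Y_q$ and $L'$ is
a globally generated line bundle, general in a component of $W^r_{d-1}(Y_q)$ of
dimension $\rho-a$.
\end{lemma}

\begin{proof}
A sheaf as in (a) comes from a line bundle of degree $d-e$ on a partial
normalization. This line bundle is given by $g-e$ gluing constants
$\lambda_j\in\C^*$, and $a$ independent sections form a vector $\alpha$ of
polynomials of degree $\le d-e$ with $\alpha(q_j+1)=\lambda_j\alpha(q_j)$. For
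each of these indices $j$, the Casoratian vanishes at
$q_j,q_j-1,\dots,q_j-a+2$. If $\alpha(q_j)\neq0$, the span of the entries of
$\alpha$ determines $\lambda_j$. If $\alpha(q_j)=0$, the Casoratian vanishes in
addition at $q_j+1$ and $q_j-a+1$. Since $\kappa$ is finite, the number of
parameters is at most
\[
a(d-e-a+1)-(a-1)(g-e)=\rho-e .
\]
The same count shows that $\oW^{r+1}_d(Y_q)$ is empty.

A sheaf $F$ that is not globally generated has a subsheaf
$F'\in\oW^r_{d-1}(Y_q)$ of colength $1$. Given $F'$, either $F=F'(p)$ for a
smooth point $p$, or $F/F'$ is supported at a node. At a given node, there is
one such $F$ if $F'$ is free there, and a $\P^1$ of them otherwise. The
Brill--Noether number of $W^r_{d-1}$ is $\rho-a$, so (b) follows from (a),
except for the global generation of $L'$. This holds because, by what we have
just proved, the sheaves in $\oW^r_{d-1}(Y_q)$ that are not globally generated
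depend on at most $\rho-2a+1<\rho-a$ parameters.
\end{proof}

\subsection{The dual series}
A \emph{series over $\Lambda$} of degree $D$ on $Y_q$ consists of a vector
$\alpha\in\Lambda[x]^a$ of degree $\le D$, such that the entries of
$\alpha^{(0)}$ are linearly independent, and of units $\lambda_j\in\Lambda$ such
that
\[
\alpha(q_j+1)=\lambda_j\alpha(q_j)\qquad(1\le j\le g).
\]
It is \emph{trivial} if $\alpha=uM\alpha^{(0)}$, with $u$ a unit of
$\C(x)\otimes\Lambda$ and $M\in{\rm GL}_a(\Lambda)$. Triviality modulo $\eps_1$
or $\eps_2$ is defined in the same way. Everything in this subsection remains
valid when $\C$ is replaced with an extension field.

Let $\rho_D=a(D-a+1)-(a-1)g$ be the Brill--Noether number in degree $D$. As
above, we have
\[
\Cas\alpha=E(x)\prod_{k=0}^{a-2}Q(x+k),
\]
where $E\in\Lambda[x]$ has degree $\le\rho_D$ and $E^{(0)}\ne0$. For the same
reason, the formula
\[
\langle\beta(x),\,\cdot\,\rangle\prod_{k=1}^{a-2}Q(x-k)
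=\det(\alpha(x-a+2),\dots,\alpha(x-1),\alpha(x),\,\cdot\,)
\]
defines a covector $\beta$ with polynomial entries. These have degree at most
$(a-1)(D-a+2)-(a-2)g$. In other words, they lie in $V_n\otimes\Lambda$, where
\begin{equation}\label{dim}
a(n-a)=g+(a-1)\rho_D .
\end{equation}
By construction, $\beta(x)$ annihilates $\alpha(x-a+2),\dots,\alpha(x)$, and
\begin{equation}\label{pair}
\begin{aligned}
\langle\beta(x),\alpha(x+1)\rangle&=\pm\, Q(x)E(x-a+2),\\
\langle\beta(x),\alpha(x-a+1)\rangle&=\pm\, Q(x-a+1)E(x-a+1).
\end{aligned}
\end{equation}
The covectors $\beta(x),\dots,\beta(x+a-2)$ annihilate $\alpha(x)$, so their
exterior product is a multiple of $\alpha(x)$. Their values on
$\alpha(x+1),\dots,\alpha(x+a-1)$ form a triangular matrix, whose diagonal is
given by \eqref{pair}. This determines the multiple:
\begin{equation}\label{bidual}
\beta(x)\wedge\dots\wedge\beta(x+a-2)=\pm\,\alpha(x)\prod_{i=1}^{a-2}E(x-i).
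\end{equation}
Pairing with $\beta(x+a-1)$, we get
\begin{equation}\label{casb}
\Cas\beta=\pm\, Q(x)\prod_{i=0}^{a-2}E(x-i).
\end{equation}

For $0\le k\le a$, consider the polynomial
\[
T_k(x)=\det\bigl(\beta(x),\dots,\widehat{\beta(x+k)},\dots,\beta(x+a)\bigr).
\]
Thus $T_a=\Cas\beta$ and $T_0(x)=T_a(x+1)$, and $\beta$ satisfies the
difference equation
\begin{equation}\label{diffeq}
\sum_{k=0}^a(-1)^kT_k(x)\beta(x+k)=0 .
\end{equation}
Finally, set
\[
f_k(x)=T_{k+1}(x-1)/T_k(x)\qquad(0\le k\le a-1).
\]
The next two lemmas say that each $f_k$ interpolates the gluing constants, and
that the ratios of the $f_k$ detect triviality.

\begin{lemma}\label{lglue}
If $E^{(0)}$ vanishes neither at $q_j+1$ nor at $q_j-a+1$, we have
\[
T_{k+1}(q_j-1)=\mu_jT_k(q_j)\qquad(0\le k\le a-1),
\]
where $\mu_j$ is the product of $\lambda_jE(q_j-a+1)/E(q_j+1)$ by a nonzero
scalar independent of $k$.
\end{lemma}

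\begin{proof}
Because $\alpha(q_j+1)=\lambda_j\alpha(q_j)$, all $a$ covectors
$\beta(q_j),\dots,\beta(q_j+a-1)$ annihilate $\alpha(q_j)$. By \eqref{pair},
\begin{align*}
\langle\beta(q_j-1),\alpha(q_j)\rangle&=\pm\, Q(q_j-1)E(q_j-a+1),\\
\langle\beta(q_j+a),\alpha(q_j)\rangle&=\pm\,\lambda_j^{-1}Q(q_j+1)E(q_j+1),
\end{align*}
and these are units. In particular, $\alpha^{(0)}(q_j)\ne0$. The exterior
product of our $a$ covectors, with $\beta(q_j+k)$ left out, is therefore
$c_k\alpha(q_j)$ for some $c_k\in\Lambda$. Up to signs independent of $k$, the
values $T_{k+1}(q_j-1)$ and $T_k(q_j)$ are the products of $c_k$ by the two
units above.
\end{proof}

\begin{lemma}\label{ltriv}
The series $\alpha$ is trivial if and only if all the ratios $f_j/f_k$ are in
$\C(x)$. The same holds modulo $\eps_1$ and modulo $\eps_2$.
\end{lemma}

\begin{proof}
By \eqref{bidual}, $\alpha$ is trivial if and only if $\beta=uM\beta^{(0)}$,
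with $u$ and $M$ as before. Replacing $\beta$ with $uM\beta$ multiplies every
$f_k$ by $u(x-1)/u(x+a)$, so the condition is necessary.

For the converse, we work in the field $\C((1/x))$, on which the operators
$h\mapsto\sum_{k=0}^{a-1}h(x\pm k)$ are bijective. Set
$\tau_k=\log(T_k/T_k^{(0)})$. After dividing $\beta$ by a suitable
$u\in\C((1/x))\otimes\Lambda$ with $u^{(0)}=1$, we have $\tau_a=\tau_0=0$. By
hypothesis, $h=\tau_{k+1}(x-1)-\tau_k(x)$ does not depend on $k$. Since
\[
\sum_{k=0}^{a-1}h(x-k)=\tau_a(x-a)-\tau_0(x)=0,
\]
we get $h=0$, and all the $\tau_k$ vanish. So $\beta/u$ satisfies the same
equation \eqref{diffeq} as $\beta^{(0)}$. The only elements of $\C((1/x))$
invariant under $x\mapsto x+1$ are the constants, hence the entries of
$\beta^{(0)}$ form a basis of solutions. Thus $\beta=uM\beta^{(0)}$, and this
relation shows that $u$ is rational.
\end{proof}

\section{The absence of null pairs on $Y_q$}\label{s3}

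The Jacobian of $Y_q$ is the torus with coordinates $\lambda_j$, so a null pair
gives a series over $\Lambda$ with $\ell_{12}(\lambda_j)=0$ for all $j$. In
order to deal later with sheaves that are not locally free, we allow an error
term in these equations.

\begin{proposition}\label{pmain}
There is a constant $c_0(a)$ with the following property. Let $m\ge1$ and
$g\ge c_0(a)m$, and let $q$ be general. Let $\alpha$ be a series over $\Lambda$
of degree $D$ on $Y_q$, with $\rho_D\le m$. Assume that there is
$\varphi\in\C(x)$ of degree $\le m$ such that
\[
\ell_{12}(\lambda_j)=\varphi(q_j)
\]
for all but at most $m$ indices $j$. Then $\alpha$ is trivial modulo $\eps_1$
or modulo $\eps_2$. If it is trivial modulo each of them, it is trivial.
\end{proposition}

The proof occupies the rest of this section. The constants implicit in the
notation $O(\ )$ depend only on $a$.

By Lemma~\ref{ltriv}, the data $(q,\alpha,\lambda,\varphi)$ that violate the
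conclusion form a constructible set. We assume that it contains an irreducible
variety $S$ that dominates the space $\C^g$ of all $q$, and we look for a
contradiction. We add $\ell_{12}(E(x-a+1)/E(x+1))$ to $\varphi$. Its degree is
now $O(m)$, and Lemma~\ref{lglue} applies with
\begin{equation}\label{flat}
\ell_{12}(\mu_j)=\varphi(q_j)
\end{equation}
for all but $O(m)$ of the $q_j$, which we call \emph{exceptional}.

\subsection{A degeneration with many base points}
The span of the entries of $\beta^{(0)}$ defines a morphism
$S\to\Gr(a,V_n)$. Let $\Sigma$ be the closure of its image. By \eqref{casb},
this span determines $q$ up to finitely many choices, so $\dim\Sigma\ge g$. By
\eqref{dim}, the codimension of $\Sigma$ is at most $c=(a-1)m$.

Set $N=n-a-c\ge g/a-c$. Choose $N$ complex numbers $z$, distinct modulo $\Z$,
and let $P$ be the monic polynomial with these roots. The class of $\Sigma$ is
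a nonzero combination, with nonnegative coefficients, of Schubert classes of
codimension $\le c$. Each of them restricts to a nonzero Schubert class on the
subgrassmannian $\Gr(a,P\cdot V_{a+c})$. Hence \emph{$\Sigma$ contains a point
$P\cdot U$, with $U\in\Gr(a,V_{a+c})$.}

Let $T^U_0,\dots,T^U_a$ be the polynomials attached to a basis of $U$ in the
same way as the $T_k$ are attached to $\beta$. They are nonzero, of degree
$\le ac$, and those attached to $P\cdot U$ are
\begin{equation}\label{red}
T_k^U(x)\prod_{0\le i\le a,\ i\ne k}P(x+i).
\end{equation}
We discard the $O(m)$ roots $z$ of $P$ such that some $T^U_k$ has a zero in
$z+\Z$. For each remaining $z$, the numbers $z,z-1,\dots,z-a+1$ are simple roots
of $\kappa(P\cdot U)$. A nearby polynomial has roots
\[
z-j+\delta_j(z)\qquad(0\le j\le a-1),
\]
and the functions $\delta_j(z)$ are part of a system of analytic coordinates
$(x_i)$ on $\P^{a(n-a)}$ centered at $\kappa(P\cdot U)$.

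We declare $N'$ of these $z$ to be \emph{slow} and the others to be
\emph{fast}; the number $N'$ will be specified below. Give $\delta_j(z)$ the
weight $a-j$ if $z$ is slow and the weight $2a$ if $z$ is fast, and give the
other coordinates the weight $1$. Write $w_i$ for the weight of $x_i$.

Let $X$ be the image under $\kappa$ of an analytic branch of $\Sigma$ at
$P\cdot U$. It is an irreducible germ of codimension $\le c$. The closure of
\[
\{(y,t)\mid t\ne0,\ (t^{w_i}y_i)\in X\}
\]
meets the hyperplane $t=0$ in a set of the same dimension as $X$. This set
therefore contains a point $y$ with at most $c$ zero coordinates. Approaching
$(y,0)$ along a curve, we find a Puiseux arc in $X$, not contained in a given
proper analytic subset, along which each $x_i$ has order at least $w_i$ in $t$,
with equality for all but at most $c$ indices. Since $\kappa$ is finite, the arc
lifts to our branch, and we may assume that its generic point is in the image of
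$S$. It then lifts to a point of $S$ over the algebraically closed field $K$ of
Puiseux series in $t$. \emph{From now on, $q$, $\beta$, $E$, $\varphi$, and the
$T_k$ refer to this $K$-point.}

Let $|\ |$ be the $t$-adic absolute value on $K$. For $z\in\C$, let
$D(z)=\{x\in K\mid|x-z|<1\}$ be the corresponding residue disk. We multiply all
the $T_k$ by one element of $K^*$, so that the $T_k^{(0)}$ have integral
coefficients and reduce to the polynomials \eqref{red}.

We now discard in addition the $z$ for which some $\delta_j(z)$ does not have
exactly the prescribed order, and those for which one of the disks $D(z+i)$,
$i\in\Z$, contains a zero of $E^{(0)}$, a pole of $\varphi$, or an exceptional
$q_j$. Altogether, $O(m)$ roots of $P$ have been discarded, whatever the value
of $N'$. \emph{In what follows, the letter $z$ denotes a root that was not
discarded.} By \eqref{casb}, the points $z-j+\delta_j(z)$ are nonexceptional
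roots of $Q$.

Let $\|\ \|$ be the Gauss norm on $K(x)$. It is invariant under $x\mapsto x+1$.
We use two standard facts about a function $h\in K(x)$ and a residue disk $D$
(\cite{fvp}, Chapter~2).
\begin{itemize}
\item If $h$ has no pole in $D$, then $|h|\le\|h\|$ on $D$, with equality if
$h$ has no zero in $D$ either. In particular, $|h|=\|h\|$ on all residue disks
but at most $2\deg h$.
\item The sum of the polar parts of $h$ at the points of $D$ has norm at most
$\|h\|$.
\end{itemize}
Set $\Phi_k=\ell_{12}(f_k)-\varphi$ and
\[
\nu_i=\max_{j,k}\|\ell_i(f_j/f_k)\|\quad(i=1,2),\qquad
\nu=\max\bigl(\nu_1\nu_2,\|\Phi_0\|,\dots,\|\Phi_{a-1}\|\bigr).
\]
Note that $\|\ell_{12}(f_j/f_k)\|\le\nu$. Since our series violates the
conclusion of the proposition, Lemma~\ref{ltriv} implies $\nu>0$. The
inequalities
\[
|u^{(0)}|\le1,\quad|u^{(1)}|\le\nu_1,\quad|u^{(2)}|\le\nu_2,\quad
|u^{(12)}|\le\nu
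\]
define a subring $B$ of $K\otimes\Lambda$.

\subsection{The roots of the $T_k$}
Fix $z$ and write $\delta_j$ for $\delta_j(z)$. By \eqref{red}, the polynomial
$T_k^{(0)}$ has one simple root in $D(z-j)$ for $j\in\{0,\dots,a\}$, $j\ne k$,
and no other root in the disks $D(z+i)$, $i\in\Z$. This root lifts uniquely to a
root
\[
z-j+y_{k,j}\in K\otimes\Lambda
\]
of $T_k$. For $k=0$ and $k=a$, these roots have no nilpotent part, because $Q$
divides $T_a$:
\begin{equation}\label{ends}
y_{a,j}=\delta_j,\qquad y_{0,j}=\delta_{j-1}.
\end{equation}

Let $j$ and $k$ be distinct elements of $\{0,\dots,a-1\}$, and use the
coordinate $\xi=x-z+j$ on $D(z-j)$. Neither the numerator nor the denominator of
$f_j$ has a root in this disk, whereas those of $f_k$ have one each. Hence
\[
\frac{f_j}{f_k}=\frac{\xi-y_{k,j}}{\xi-y_{k+1,j+1}}\;u_{j,k},
\]
where $u_{j,k}$ is a quotient of two polynomials without roots in $D(z-j)$, and
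$|u_{j,k}^{(0)}|=1$ there. For $*\in\{1,2,12\}$, the function $\ell_*(u_{j,k})$
is obtained from $\ell_*(f_j/f_k)$ by removing the polar parts in $D(z-j)$. It
follows that the value $\theta_{j,k}$ of $u_{j,k}$ at $\xi=\delta_j$ is a unit of
$B$.

The point $\xi=\delta_j$ is a root of $Q$, and the corresponding factor $\mu$ in
Lemma~\ref{lglue} is the value of $f_j$ there. So \eqref{flat} and that lemma
give
\begin{gather}
\Phi_j(z-j+\delta_j)=0,\label{zero}\\
\delta_j-y_{k+1,j+1}=\theta_{j,k}\,(\delta_j-y_{k,j}).\label{chain}
\end{gather}
Starting from \eqref{ends}, we apply \eqref{chain} with increasing indices when
$k<j$, and with decreasing indices when $k>j$. We obtain
\begin{equation}\label{size}
y_{k,j}\in B\delta_0+\dots+B\delta_{a-1},\qquad\text{and}\quad
y_{k,j}\in B\delta_0+\dots+B\delta_{j-1}\ \text{ if }k<j .
\end{equation}
Writing $y=y_{k,j}$, the polar parts of $\ell_i(T_k)$ and $\ell_{12}(T_k)$ in
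$D(z-j)$ are
\begin{equation}\label{polar}
-\frac{y^{(i)}}{\xi-y^{(0)}}\qquad\text{and}\qquad
-\frac{y^{(12)}}{\xi-y^{(0)}}-\frac{y^{(1)}y^{(2)}}{(\xi-y^{(0)})^2}.
\end{equation}
By \eqref{size}, the first has norm $\le|t|\nu_i$. When $z$ is fast, the second
has norm $\le|t|^{2a}\nu$.

These polar parts account for almost all the poles. Indeed, $\ell_*(T_k)$ is
the quotient by $(T_k^{(0)})^2$ of a polynomial of degree $\le 2a(N+c)$, and
$T_k$ has degree $\le a(N+c)$. Each $z$ carries $a$ roots of $T_k$. So if we
remove from $\ell_*(T_k)$ the polar parts attached to $s$ of the points $z$,
\begin{equation}\label{deg}
\text{the remainder has degree at most }2a(N+c-s).
\end{equation}

\subsection{An upper bound, from the fast points}
Write $\Phi_k=\Psi_k+\Pi_k$, where $\Pi_k$ is the sum of the polar parts in the
disks $D(z+i)$, for $z$ fast and $i\in\Z$. We have $\|\Pi_k\|\le|t|^{2a}\nu$
and, by \eqref{deg}, $\deg\Psi_k=O(N'+m)$. The function $\Pi_k$ has no pole in
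$D(z-k)$, so \eqref{zero} gives
\[
|\Psi_k(z-k+\delta_k(z))|\le|t|^{2a}\nu
\]
for every fast $z$. We shall take $N'=O(m)$. For $c_0(a)$ large enough, there
are then more than $2\deg\Psi_k$ fast points, hence
$\|\Psi_k\|\le|t|^{2a}\nu$. So $\|\Phi_k\|\le|t|^{2a}\nu<\nu$ for all $k$, which
means
\begin{equation}\label{small}
\nu=\nu_1\nu_2>0\qquad\text{and}\qquad\|\Phi_k\|\le|t|^{2a}\nu_1\nu_2 .
\end{equation}

We use this estimate at a slow point $z$. In the telescoping sum
\[
\sum_{i=0}^k\Phi_i(x-i)=\ell_{12}(T_{k+1})(x-k-1)-\ell_{12}(T_0)(x)
-\sum_{i=0}^k\varphi(x-i),
\]
only the first term on the right has poles in the disks centered at points of
$z+\Z$, by \eqref{casb}. Its polar part in each of these disks thus has norm
$\le|t|^{2a}\nu_1\nu_2$. Looking at the double pole in \eqref{polar}, we get
\begin{equation}\label{upper}
\bigl|y^{(1)}_{k+1,j+1}\,y^{(2)}_{k+1,j+1}\bigr|\le|t|^{2a}\nu_1\nu_2
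\qquad(0\le k<j\le a-1).
\end{equation}

\subsection{A lower bound, at a slow point}
For $i\in\{1,2\}$, the condition $\|\ell_i(f_j/f_k)\|<\nu_i$ is an equivalence
relation on $\{0,\dots,a-1\}$ with at least two classes. Given two such
relations, some pair is inequivalent for both. Hence there are $k<j$ such that
\[
\|\ell_1(f_j/f_k)\|=\nu_1\qquad\text{and}\qquad\|\ell_2(f_j/f_k)\|=\nu_2 .
\]
Let $h_i$ be what is left of $\ell_i(f_j/f_k)$ once the polar parts attached to
\emph{all} the points $z$, slow or fast, are removed. These polar parts have
norm $<\nu_i$, so $\|h_i\|=\nu_i$. By \eqref{deg}, the degree of $h_i$ is
$O(m)$, with a bound that does not depend on $N'$.

We can therefore choose $N'=O(m)$ at the outset so that more than
$2\deg h_1+2\deg h_2$ slow points are not discarded. For one of them, we have
$|h_1|=\nu_1$ and $|h_2|=\nu_2$ on $D(z-j)$. The difference
$\ell_i(u_{j,k})-h_i$ is a sum of polar parts of norm $<\nu_i$ from other disks,
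so $|\theta_{j,k}^{(i)}|=\nu_i$. By \eqref{chain},
\[
y^{(i)}_{k+1,j+1}=-\theta^{(i)}_{j,k}\bigl(\delta_j-y^{(0)}_{k,j}\bigr)
+\theta^{(0)}_{j,k}\,y^{(i)}_{k,j}.
\]
Since $z$ is slow, we have $|\delta_0|<\dots<|\delta_j|=|t|^{a-j}$, and
\eqref{size} shows that the term $\theta^{(i)}_{j,k}\delta_j$ is strictly larger
than the others. As $j\ge1$, we obtain
\[
\bigl|y^{(1)}_{k+1,j+1}\,y^{(2)}_{k+1,j+1}\bigr|=|\delta_j|^2\nu_1\nu_2
\ge|t|^{2a-2}\nu_1\nu_2 .
\]
This contradicts \eqref{small} and \eqref{upper}, and
Proposition~\ref{pmain} is proved.\qed

\section{The specialization of a null pair}\label{s4}

We now set $m=(a+8)\rho$ and choose $c(r)$ so that $g\ge c_0(a)m$ and
$g>9\rho$. We fix a general $q$ and write $Y=Y_q$.

Let $F\in\oW^r_d(Y)$ be globally generated, and let $F_\Lambda$ be a
$\Lambda$-point of $\oW^r_d(Y)$ centered at $F$. Since $h^0(F)=a$, the module
$H^0(F_\Lambda)$ is free of rank $a$ and reduces to $H^0(F)$. By flatness,
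$F_\Lambda$ embeds in its generic stalk, which we identify with
$\C(x)\otimes\Lambda$, and it is the subsheaf generated by a basis $\alpha$ of
its sections. Therefore,
\begin{equation}\label{star}
\text{\emph{$F_\Lambda$ is a trivial deformation if and only if $\alpha$ is
trivial,}}
\end{equation}
and similarly modulo $\eps_1$ or $\eps_2$. The same is true in degree $d-1$.

Let $O=\C[[t]]$ and let $\cC$ be a flat projective curve over $O$ with special
fiber $Y$ and smooth generic fiber $C$. We replace $t$ with a root of $t$
whenever this is convenient. The compactified Jacobian of degree $d$ of $\cC$ is
projective over $O$ and carries a universal sheaf (\cite{ak}). Let $\cW$ be its
determinantal subscheme with fibers $W^r_d(C)$ and $\oW^r_d(Y)$.

\begin{proposition}\label{pspec}
If there is a null pair at $L\in W^r_d(C)$, the limit $F\in\oW^r_d(Y)$ of $L$ is
not globally generated.
\end{proposition}

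\begin{proof}
Let $(v_1,v_2)$ be the null pair. In coordinates on an affine neighborhood of
$F$ in $\cW$, it defines a point
$\gamma^{(0)}+\eps_1\gamma^{(1)}+\eps_2\gamma^{(2)}+\eps_1\eps_2\gamma^{(12)}$,
with $\gamma^{(0)}$ integral. Rescale $v_1$ and $v_2$ so that $\gamma^{(1)}$ and
$\gamma^{(2)}$ are integral and nonzero modulo $t$. If $\gamma^{(12)}$ is not
integral, multiply $v_1$ and $v_2$ further by the same positive power of $t$, so
that it becomes integral and nonzero modulo $t$. We obtain a point $\cF$ of
$\cW$ with values in $O\otimes\Lambda$. Its reduction $F_\Lambda$ modulo $t$ is a
deformation of $F$ which is
\begin{itemize}
\item either nontrivial modulo $\eps_1$ and nontrivial modulo $\eps_2$;
\item or nontrivial, but trivial modulo $\eps_1$ and modulo $\eps_2$.
\end{itemize}
By \eqref{star}, it is enough to show that the sections of $F_\Lambda$ form a
series that satisfies the hypotheses of Proposition~\ref{pmain}.

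\smallskip
\emph{The series.} Call \emph{bad} the $e\le\rho$ nodes where $F$ is not
locally free. Extend the point $\infty$ of $Y$ to a section of $\cC$. For $l$
large, a general map $F\to\cO_Y(l\infty)$ identifies $F$ with the subsheaf of
sections that vanish at the bad nodes and at $l-d-e$ distinct smooth points
other than $\infty$. Moreover, ${\rm Ext}^1(F,\cO_Y(l\infty))=0$ by Serre
duality. So this map lifts to $\cF$ (\cite{ak}, \S1), with a cokernel that is
flat over $O\otimes\Lambda$. Hence $\cF$ is the subsheaf of $\cO(l\infty)$ of
sections that vanish at $l-d$ points $P_i\in\cC(O\otimes\Lambda)$. Of these, $e$
pass through the bad nodes, and the others reduce modulo $t$ to points
$p_i\in\Lambda$ of the affine line.

A basis of $H^0(F_\Lambda)$ is thus a vector $\alpha(x)\prod_i(x-p_i)$ of
polynomials of degree $\le l$ that takes the same value at $q_j$ and $q_j+1$.
So $\alpha$ is a series over $\Lambda$ of degree $D=d+e$, with
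$\rho_D=\rho+ae\le m$ and
\[
\lambda_j=\prod_i\frac{p_i-q_j}{p_i-q_j-1}.
\]
For $\omega\in H^0(Y,\omega_Y)$, let $I(\omega)$ be the coefficient of
$\eps_1\eps_2$ in $\sum_i\int_{p_i^{(0)}}^{p_i}\omega$. Then
\[
\ell_{12}(\lambda_j)=I(\omega_j),\qquad\text{where}\quad
\omega_j=\frac{dx}{x-q_j}-\frac{dx}{x-q_j-1}.
\]

\smallskip
\emph{Forms that vanish at the bad nodes.} Near a bad node, $\cC$ has an
equation $X_1X_2=t^s$, and $\omega_{\cC/O}$ is generated by
$dX_1/X_1=-dX_2/X_2$. Let $\mathfrak a$ be the ideal sheaf equal to
$(X_1^3,X_2^3,t^{s+1})$ at each bad node and trivial elsewhere, and consider
\[
{\rm res}:H^0(\cC,\omega_{\cC/O})\lra
H^0(\cC,\omega_{\cC/O}/\mathfrak a\,\omega_{\cC/O}).
\]
Modulo $t$, this map is given by $5e$ linear forms on $H^0(Y,\omega_Y)$: the
residues at the bad nodes, and the Laurent coefficients of orders $0$ and $1$ at
the $2e$ points of $\P^1$ above them. If the $j$-th node is not bad, the value
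on $\omega_j$ of a combination of these forms is
\begin{equation}\label{comb}
h(q_j)-h(q_j+1),
\end{equation}
where $h$ is the corresponding combination of the functions $(p-x)^{-1}$ and
$-(p-x)^{-2}$, with $p$ among the $2e$ points. The function $h(x)-h(x+1)$ has
degree $\le8e<g-e$. So if the combination is the zero form, $h$ is periodic,
hence zero, and the coefficients of the residues then vanish as well. The $5e$
forms are therefore independent and, by Nakayama's lemma, ${\rm res}$ is
surjective.

Let $\bar\omega\in H^0(Y,\omega_Y)$ be killed by the $5e$ forms. Any lift of
$\bar\omega$ has an image under ${\rm res}$ that is divisible by $t$. By
surjectivity, we can correct it by a multiple of $t$ and get a lift $\omega$
with ${\rm res}(\omega)=0$.

\smallskip
\emph{Abel's theorem.} Let $I_i$ be the coefficient of $\eps_1\eps_2$ in
$\int_{P_i^{(0)}}^{P_i}\omega$. On the generic fiber, $\cF$ is
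$L\otimes\exp(\eps_1v_1+\eps_2v_2)$, whose logarithm has no term in
$\eps_1\eps_2$. Hence $\sum_iI_i=0$.

A summand $G\,dX$ in a local expression of $\omega$ contributes
\[
G^{(0)}X^{(12)}+\tfrac12\bigl(G^{(1)}X^{(2)}+G^{(2)}X^{(1)}\bigr)
\]
to $I_i$, where $G$ and $X$ are evaluated at $P_i$. Near a bad node, $\omega$ is
a combination of $X_1^2dX_1$, $X_2^2dX_2$, and $tX_2dX_1$ with regular
coefficients. If $P_i$ passes through this node, the values $G(P_i)$ are in the
ideal $(t,\eps_1\eps_2)$, so $I_i\in tO$. The other $I_i$ are in $O$, and their
sum reduces to $I(\bar\omega)$. Thus $I(\bar\omega)=0$.

This proves that $I$ is a combination of the $5e$ linear forms. By
\eqref{comb}, we have $\ell_{12}(\lambda_j)=\varphi(q_j)$ for all but $e$
indices $j$, where $\varphi=h(x)-h(x+1)$ has degree $\le8e\le m$. The hypotheses
of Proposition~\ref{pmain} are satisfied.
\end{proof}

\section{Proof of Theorems \ref{thm1} and \ref{thm2}}

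The curves for which $W^r_d$ has a null pair form a constructible subset of the
moduli space, and so do those for which some $Z_v$ has dimension greater than
$\max(0,\rho-a)$. If one of these subsets is dense, it contains a dense open
set, and we may choose the smoothing $\cC$ of the stable curve $Y$ so that the
generic fiber $C$ belongs to it.

When $\rho\le r$, all sheaves in $\oW^r_d(Y)$ are globally generated by
Lemma~\ref{lbn}. By Proposition~\ref{pspec}, there is no null pair on
$W^r_d(C)$, and Theorem~\ref{thm2} follows.

Assume next that some $Z_v\subset W^r_d(C)$ has an irreducible component $Z$ of
dimension greater than $\max(0,\rho-a)$. There is a null pair at every point of
$Z$. Let $Z_0$ be a component of the special fiber of the closure of $Z$ in
$\cW$. It has the same dimension as $Z$, and each of its points is the limit of
a point of $Z$. By Proposition~\ref{pspec}, no sheaf in $Z_0$ is globally
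generated. So $\rho\ge a$ and $\dim Z_0=\rho-a+1$, and Lemma~\ref{lbn}(b)
applies: the general member of $Z_0$ is $L'(p)$, with $p$ general in $Y$ and $L'$
general in a component $W'$ of $W^r_{d-1}(Y)$ of dimension $\rho-a$.

Rescale $v$ so that it has a nonzero limit $\bar v\in H^1(Y,\cO_Y)$. This vector
is tangent to $W^r_d(Y)$ at $L'(p)$, so it annihilates
\[
H^0(Y,L')\cdot H^0(Y,\omega_Y\otimes L'^{-1}(-p)).
\]
As $p$ varies, the second factors span $H^0(Y,\omega_Y\otimes L'^{-1})$, whose
dimension is $b+1\ge2$. Hence $\bar v$ is tangent to $W^r_{d-1}(Y)$ all along
$W'$.

If $\rho>a$, the variety $W'$ has positive dimension, and there is a null pair
on $W^r_{d-1}(Y)$ at the globally generated line bundle $L'$. By \eqref{star},
this contradicts Proposition~\ref{pmain}, applied with $\varphi=0$.

If $\rho=a$, consider the series over $\Lambda/(\eps_2)$ of degree $d-1$ defined
by the tangent vector $\bar v$ at $L'$. Since $\rho_{d-1}=0$, the polynomial $E$
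is constant and $a(n-a)=g$. By \eqref{casb}, the dual series $\beta$ defines a
tangent vector to the fiber of $\kappa:\Gr(a,V_n)\to\P^g$ over $Q$. But $Q$ is a
general polynomial of degree $g$, so this finite fiber is reduced. By
\eqref{bidual}, the series is trivial, and \eqref{star} gives $\bar v=0$, a
contradiction.

All fibers of $\psi$ therefore have dimension at most $\max(0,\rho-r-1)$.
Together with the lower bound of Section~\ref{s1}, this proves
Theorem~\ref{thm1}.\qed

\begin{thebibliography}{ACGH}

\bibitem[AK]{ak} A. Altman, S. Kleiman, Compactifying the Picard scheme,
\emph{Adv. Math.} {\bf35} (1980), 50--112.

\bibitem[ACGH]{acgh} E. Arbarello, M. Cornalba, P. Griffiths, J. Harris,
\emph{Geometry of algebraic curves, I}, Springer, 1985.

\bibitem[BD]{bd} D. Brotbek, L. Darondeau, Complete intersection varieties with
ample cotangent bundles, \emph{Invent. Math.} {\bf212} (2018), 913--940.

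\bibitem[CR]{cr} I. Coskun, E. Riedl, Effective bounds on ampleness of
cotangent bundles, arXiv:1810.07666.

\bibitem[D]{deb} O. Debarre, Varieties with ample cotangent bundle,
\emph{Compos. Math.} {\bf141} (2005), 1445--1459; corrigendum, {\bf149} (2013).

\bibitem[DI]{di} O. Debarre, E. Izadi, Ampleness of intersections of translates
of theta divisors in an abelian fourfold, \emph{Proc. Amer. Math. Soc.}
{\bf135} (2007), 3477--3483.

\bibitem[EH]{eh} D. Eisenbud, J. Harris, Divisors on general curves and
cuspidal rational curves, \emph{Invent. Math.} {\bf74} (1983), 371--418.

\bibitem[FP]{fvp} J. Fresnel, M. van der Put, \emph{Rigid analytic geometry and
its applications}, Birkh\"auser, 2004.

\bibitem[GH]{gh} P. Griffiths, J. Harris, On the variety of special linear
systems on a general algebraic curve, \emph{Duke Math. J.} {\bf47} (1980),
233--272.

\bibitem[L]{laz} R. Lazarsfeld, Brill--Noether--Petri without degenerations,
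\emph{J. Differential Geom.} {\bf23} (1986), 299--307.

\bibitem[M]{moh} J.-P. Mohsen, Construction of negatively curved complete
intersections, \emph{Duke Math. J.} {\bf171} (2022).

\bibitem[MV]{mv} E. Mukhin, A. Varchenko, Solutions to the XXX type Bethe
ansatz equations and flag varieties, \emph{Cent. Eur. J. Math.} {\bf1} (2003),
238--271.

\bibitem[R]{rou} X. Roulleau, Elliptic curve configurations on Fano surfaces,
\emph{Manuscripta Math.} {\bf129} (2009), 381--399.

\bibitem[X]{xie} S.-Y. Xie, On the ampleness of the cotangent bundles of
complete intersections, \emph{Invent. Math.} {\bf212} (2018), 941--996.

\end{thebibliography}

\end{document}
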